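\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts}

\begin{document}
\title{Superintegrability and a counting argument\\ for higher order quantum symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kalnins, Kress and Miller that the flat space Schr\"odinger operators with potentials $V=\alpha(x+iy)^{k-1}/(x-iy)^{k+1}$ and $V=\alpha r^2+\beta/(r^2\cos^2k\theta)+\gamma/(r^2\sin^2k\theta)$ (the Tremblay--Turbiner--Winternitz system) are superintegrable for every rational $k\ne0$. One commutator formula reduces the search for the extra symmetry to an explicit finite system of homogeneous linear equations with more unknowns than equations. No eigenfunctions, ladder operators or square roots of operators are needed, and no recurrence has to be shown to terminate. The argument treats both potentials at once, includes a full proof that the symmetries are independent, and applies to the classical systems as well.
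\end{abstract}

\section{Introduction}

A quantum Hamiltonian $H=\Delta_n+V$ in $n$ dimensions is superintegrable if it belongs to a set of $2n-1$ algebraically independent differential operators of finite order that commute with it, and $n$ of these, including $H$, commute with one another. For a classical system one asks instead for functionally independent constants of the motion, polynomial in the momenta. When $n=2$ and the variables separate, the separation provides a 2nd order symmetry $L$. The problem is then to find one more symmetry $X$ such that no nontrivial relation $\sum c_{lij}X^lH^iL^j=0$ holds.

We are concerned with two families that separate in polar coordinates,
\begin{equation}\label{V1}
V=\alpha\frac{(x+iy)^{k-1}}{(x-iy)^{k+1}}
\end{equation}
and
\begin{equation}\label{V2}
V=\alpha r^2+\frac{\beta}{r^2\cos^2k\theta}+\frac{\gamma}{r^2\sin^2k\theta}.
\end{equation}
Throughout, $\alpha,\beta,\gamma$ are arbitrary complex numbers and $k=\pm p/q$, where $p,q$ are positive integers. Tremblay, Turbiner and Winternitz (TTW) introduced (\ref{V2}) and conjectured its superintegrability \cite{TTW,TTW2}. The classical problem for both families was settled in \cite{KMP}, and Quesne \cite{Q} treated the quantum TTW system for odd integers $k$. Kalnins, Kress and Miller \cite{KKM} then proved that \emph{both families are quantum superintegrable for all such $k$}. They expanded the symmetry on a two-dimensional lattice of basis functions and showed that the resulting matrix recurrences have a terminating solution.

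Later and shorter constructions rest on ladder operators. These are taken from the recurrence formulas for Bessel, Laguerre and Jacobi functions in \cite{Rec}, and from the factorization method in \cite{CKNO,CR}; see also \cite{G} and the review \cite{MPW}. One finds explicit radial and angular operators that shift $\sqrt L$, and composes them so that the shifts agree. To complete the proof along these lines one removes the square root by symmetrization, and passes from an identity on separated eigenfunctions to an identity of operators \cite{Rec}. Independence is inferred there from $[L,X]\ne0$. This last step is justified informally in \cite{Tools}, where a formal proof is described as technical.

We show here that the theorem follows from counting. The commutator with $H$ acts on a space of operators of finite rank over the polynomials in $H,L$, and the potential does not affect the leading terms of this action. For rational $k$ the radial and angular leading terms cancel, and the symmetry condition is left with more unknowns than equations.

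Several ingredients are borrowed. The device of keeping polynomials in $H,L$ on the right and treating them as scalars is that of the canonical form in \cite{KKM}, as is the idea of a finite expansion with a resonant extreme term. The functions $z$ below occur in the ladder constructions too. They are the sinusoidal coordinates of Odake and Sasaki \cite{OS}, whose closure relation is the case $n=1$ of our commutator formulas. The linear algebra is that behind Sylvester's observation that the matrix equation $SX=XT$ has a nonzero solution when $S$ and $T$ share an eigenvalue. No result of these works is assumed.

In Section 2 we obtain the extra symmetry under a single condition on the angular potential, and in Section 3 we prove its independence. In Section 4 we check the condition for (\ref{V1}). Section 5 contains the classical version of the argument, and in Section 6 we check the condition for the TTW system. Section 7 compares the method with the earlier ones.

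\section{The linear system for a symmetry operator}

Put $r=e^R$. For a potential $V=\mu r^2+v(\theta)/r^2$ we have the commuting operators
\begin{equation}\label{HL}
H=e^{-2R}\left(\partial_R^2+\partial_\theta^2+\mu e^{4R}+v(\theta)\right),\qquad L=-\partial_\theta^2-v(\theta).
\end{equation}
We assume that, for either $\zeta=e^{-2ik\theta}$ or $\zeta=\cos2k\theta$, there are constants $\rho,\tau$ such that
\begin{equation}\label{cond}
\zeta'^{\,2}\,v=\rho\,\zeta+\tau .
\end{equation}

Let ${\cal R}={\mathbb C}[H,L]$. Coefficients from ${\cal R}$ will always stand on the right. The symmetries of $H$ form the kernel of
\[
\Phi(X)=e^{2R}[H,X]=\left[\partial_R^2+\mu e^{4R}+\partial_\theta^2+v,\,X\right]-[e^{2R},X]\,H .
\]
If $P\in{\cal R}$, and $X_1$, $X_2$ are operators in $R$ alone and $\theta$ alone, respectively, these two expressions for $\Phi$ give
\begin{equation}\label{rules}
\Phi(XP)=\Phi(X)P,\qquad \Phi(X_1X_2)=X_2\Phi(X_1)+X_1\Phi(X_2).
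\end{equation}

We treat the two variables together, writing $u$ for either one, $\partial=\partial_u$, and
\[
\begin{array}{c|cccccc}
u&z&w&\epsilon&\kappa&P_1&P_0\\ \hline
R&e^{-2R}&\mu e^{4R}-e^{2R}H&1&4&-4H&4\mu\\
\theta&\zeta&v&-1&-4k^2&\rho&\tau
\end{array}
\]
A prime denotes the derivative with respect to $u$, with $H$ held fixed. By (\ref{HL}) and (\ref{cond}), in both rows
\begin{equation}\label{ident}
\partial^2=\epsilon L-w,\qquad z'^{\,2}=\kappa z^2+\delta,\qquad z'^{\,2}w=zP_1+P_0,
\end{equation}
where $\delta=4k^2$ if $z$ is the cosine and $\delta=0$ otherwise. For a nonconstant function $g(u)$ we find
\begin{equation}\label{comm}
\begin{split}
\Phi(g)&=g''+2g'\partial,\\
\Phi(g'\partial)&=g'''\partial+2g''\partial^2-g'w'
=g'''\partial+2\epsilon g''L-\frac{(g'^{\,2}w)'}{g'} .
\end{split}
\end{equation}
Take $g=z^n$ with $n\ge1$. Then $g'^{\,2}w=n^2z^{2n-2}(zP_1+P_0)$, and
\begin{equation}\label{powers}
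\begin{split}
g''&=\kappa n^2z^n+n(n-1)\delta z^{n-2},\\
\frac{(g'^{\,2}w)'}{g'}&=n(2n-1)z^{n-1}P_1+2n(n-1)z^{n-2}P_0 .
\end{split}
\end{equation}
No negative powers of $z$ occur. We call the operators $z^n$ $(n\ge0)$ and $(z^n)'\partial$ $(n\ge1)$ the radial or angular \emph{monomials of degree $n$}. We have $\Phi(1)=0$ and, up to monomials of lower degree with coefficients in ${\cal R}$,
\begin{equation}\label{lead}
\Phi(z^n)\equiv\kappa n^2z^n+2(z^n)'\partial,\qquad
\Phi\bigl((z^n)'\partial\bigr)\equiv\kappa n^2(z^n)'\partial+2\epsilon\kappa n^2z^nL .
\end{equation}
In particular, $\Phi$ does not raise the degree.

Let $M$ be the span over ${\cal R}$ of the $N=(2p+1)(2q+1)$ products $X_1X_2$, where $X_1$ is a radial monomial of degree at most $p$ and $X_2$ is an angular monomial of degree at most $q$. To see that these products form a basis we take principal symbols, that is, we keep the terms of highest order and replace $\partial_R,\partial_\theta$ by $p_R,p_\theta$. The symbols of $H$ and $L$ are
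\[
h=e^{-2R}(p_R^2+p_\theta^2),\qquad \ell=-p_\theta^2,
\]
and those of the operators $X_1X_2H^iL^j$ are, up to nonzero constants,
\begin{equation}\label{symb}
e^{-2mR}\,p_R^{\,s}\;\zeta^{\,n-t}(\zeta'p_\theta)^t\;h^i\ell^j,\qquad s,t\in\{0,1\},\quad m\ge s,\quad n\ge t .
\end{equation}
These functions are linearly independent. Indeed, parity in $p_R,p_\theta$ separates the values of $s,t$. The values of $i,j$ are separated because $h,\ell$ are independent linear forms in $p_R^2,p_\theta^2$, and the remaining factors $e^{-2mR}\zeta^{n-t}$ are independent. So terms of highest order never cancel. It follows that ${\cal R}$ is a polynomial ring in two variables, that the $N$ products are a basis of $M$ over ${\cal R}$, and that the symbol of every nonzero element of $M$ is a linear combination of the functions (\ref{symb}).

Now we count. Denote the monomials of top degree by
\[
A=e^{-2pR},\quad B=A'\partial_R,\qquad a=\zeta^q,\quad b=a'\partial_\theta ,
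\]
and let $M_0$ be the span of the $N-4$ basis elements other than $Aa$, $Ab$, $Ba$, $Bb$. By (\ref{rules}) and (\ref{lead}), $\Phi$ maps $M_0$ into itself. Since $k^2q^2=p^2$, the number $\kappa n^2$ equals $4p^2$ for $A,B$ and $-4p^2$ for $a,b$. Hence the first terms on the right in (\ref{lead}) cancel when we apply the product rule, and modulo $M_0$ we get
\begin{equation}\label{top}
\begin{gathered}
\Phi(Ab)\equiv\Phi(Ba)\equiv2Bb+8p^2AaL,\\
\Phi(Aa)\equiv2(Ab+Ba),\qquad \Phi(Bb)\equiv8p^2(Ab+Ba)L .
\end{gathered}
\end{equation}
Therefore $\Phi$ also maps the two operators
\[
Y_1=Ab-Ba,\qquad Y_2=Bb-4p^2AaL
\]
into $M_0$.

We look for $X$ as a combination, with unknown coefficients in ${\cal R}$, of $Y_1$, $Y_2$ and the $N-5$ basis elements of $M_0$ other than $1$. Since $\Phi(X)\in M_0$, the condition $\Phi(X)=0$ is a system of
\[
N-4\ \mbox{ homogeneous linear equations in }\ N-3\ \mbox{ unknowns}.
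\]
Its matrix has entries in ${\cal R}$, given explicitly by (\ref{rules}), (\ref{comm}) and (\ref{powers}). Gaussian elimination produces a nonzero solution in the field of fractions of ${\cal R}$, and clearing denominators gives one in ${\cal R}$. The corresponding operator is nonzero and has no component along the basis element $1$. Thus \emph{there is a differential operator $X\in M$ that commutes with $H$ and is not a polynomial in $H$ and $L$.}

\section{The independence of the symmetries}

Let $X$ be such an operator and $\sigma$ its principal symbol. Suppose that $h,\ell,\sigma$ are functionally dependent, i.e., that $dh\wedge d\ell\wedge d\sigma$ vanishes identically. On the real region $p_R,p_\theta>0$ we can use $R,\theta,h,\ell$ as coordinates, with
\[
p_R=\sqrt{he^{2R}+\ell},\qquad p_\theta=\sqrt{-\ell}.
\]
For fixed $h>0>\ell$ the point $(R,\theta)$ ranges over the half plane $e^{2R}>-\ell/h$, and our supposition says that $\sigma$ is constant there. We can therefore evaluate $\sigma$ by letting $R\to+\infty$ and then averaging over a period of $\zeta$. The limit removes the terms (\ref{symb}) with $m\ge1$, which are $O(e^{-R})$, and leaves those with $m=s=0$. The average removes the terms with $t=1$, because $\zeta^{n-1}\zeta'$ is the derivative of a periodic function, and in the others it replaces $\zeta^n$ by a constant. Hence $\sigma=P(h,\ell)$ for a homogeneous polynomial $P$. Both sides are polynomial in the momenta, so this holds everywhere.

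Consequently $X-P(H,L)$ has lower order than $X$. It is again a symmetry that lies in $M$ and not in ${\cal R}$. The order cannot decrease indefinitely, so after finitely many such subtractions we reach a symmetry $X$ for which $h,\ell,\sigma$ are functionally independent. In a nontrivial relation $\sum c_{lij}X^lH^iL^j=0$ the terms of highest order would give a nontrivial polynomial relation among $\sigma,h,\ell$, so there is none.

We conclude that \emph{the operator (\ref{HL}) is superintegrable whenever (\ref{cond}) holds with $k=\pm p/q$. The symmetries $H,L,X$ are algebraically independent, and even their principal symbols are functionally independent.}

We remark that $X$ generates a 2-parameter family of extra symmetries, as in \cite{KKM}. In the coordinates above, the leading part of $[H,X]=0$ reads $p_R\sigma_R+p_\theta\sigma_\theta=0$. So $\sigma_\theta\not\equiv0$, and by periodicity $\sigma_{\theta\theta}\not\equiv0$. The symmetry $[L,X]$ thus has order one greater than $X$, and its symbol $-2p_\theta\sigma_\theta$ also depends on $\theta$. As the two orders have opposite parity, the symbol of $XP+[L,X]Q$ depends on $\theta$, and is therefore independent of $h,\ell$, for all $P,Q\in{\cal R}$ not both zero.

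\section{The potential $V=\alpha\frac{(x+iy)^{k-1}}{(x-iy)^{k+1}}$}

In polar coordinates this potential is $\alpha e^{2ik\theta}/r^2$, so $\mu=0$ and $v=\alpha e^{2ik\theta}$. With $\zeta=e^{-2ik\theta}$ we have
\[
\zeta'^{\,2}v=-4k^2\alpha\,\zeta,
\]
which is (\ref{cond}). Thus \emph{the system (\ref{V1}) is quantum superintegrable for every $k=\pm p/q$.} Neither the sign of $k$ nor the parities of $p$ and $q$ require separate treatment.

\medskip
{\bf Example}: Let $k=p=q=1$, so that $\rho=-4\alpha$. From (\ref{comm}) and (\ref{powers}),
\begin{align*}
\Phi(A)&=4A+2B,& \Phi(Y_1)&=-\rho A-4aH,\\
\Phi(a)&=-4a+2b,& \Phi(Y_2)&=-\rho B+4bH.
\end{align*}
A solution of the linear system is $X=2Y_1+Y_2+\frac12\rho A-2aH$. In Cartesian coordinates this is $-2(\partial_x-i\partial_y)^2$, which visibly commutes with $\Delta_2+\alpha/(x-iy)^2$.

\section{The classical analog}

Keeping the assumption (\ref{cond}), we now take
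\[
{\cal H}=e^{-2R}\left(p_R^2+p_\theta^2+\mu e^{4R}+v\right),\qquad {\cal L}=-p_\theta^2-v,
\]
and let $\Phi$ be $e^{2R}$ times the time derivative along the flow of ${\cal H}$. This is a derivation that annihilates ${\cal H}$ and ${\cal L}$, so the rules (\ref{rules}) hold. With ${\cal H}$ in place of $H$ in $w$, Hamilton's equations read $\Phi(u)=2p_u$, $\Phi(p_u)=-w'$, and we have $p_u^2=\epsilon{\cal L}-w$. Hence
\[
\Phi(g)=2g'p_u,\qquad \Phi(g'p_u)=2\epsilon g''{\cal L}-\frac{(g'^{\,2}w)'}{g'} .
\]
These are the formulas (\ref{comm}) with $p_u$ for $\partial$ and with the first terms omitted. The effect on (\ref{lead}) is to remove just the terms that cancelled in (\ref{top}). So (\ref{top}) and the count are unchanged, and they give a constant of the motion ${\cal X}$ that is polynomial in the momenta and is not a polynomial in ${\cal H},{\cal L}$.

The argument of Section 3 applies as well, the symbol now being the part of highest degree in the momenta. We may therefore assume that some $3\times3$ Jacobian minor of the symbols of ${\cal H},{\cal L},{\cal X}$ is nonzero. It is the part of highest degree of the same minor for ${\cal H},{\cal L},{\cal X}$ themselves, so these functions are independent. Thus \emph{condition (\ref{cond}) also implies classical superintegrability}, in particular for the potential (\ref{V1}).

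\section{The TTW system}

For the potential (\ref{V2}) we take $\mu=\alpha$ and $\zeta=\cos2k\theta$. Then
\[
v=\frac{2\beta}{1+\zeta}+\frac{2\gamma}{1-\zeta},\qquad \zeta'^{\,2}=4k^2(1-\zeta^2),
\]
so that
\[
\zeta'^{\,2}v=8k^2(\gamma-\beta)\,\zeta+8k^2(\gamma+\beta).
\]
This is again (\ref{cond}). Thus \emph{the TTW system is superintegrable, in both the quantum and the classical sense, for every $k=\pm p/q$ and all $\alpha,\beta,\gamma$.}

\medskip
{\bf Example}: Let $k=p=2$, $q=1$, so that $a=\cos4\theta$ and $\rho=32(\gamma-\beta)$. Write $A_m=e^{-2mR}$ and $B_m=A_m'\partial_R$. Formulas (\ref{comm}) and (\ref{powers}) give
\begin{align*}
\Phi(A_1)&=4A_1+2B_1,&\Phi(B_1)&=4B_1+8A_1L+4H,\\
\Phi(A_2)&=16A_2+2B_2,&\Phi(B_2)&=16B_2+32A_2L+24A_1H-16\alpha,\\
\Phi(a)&=-16a+2b,&\Phi(b)&=-16b+32aL-\rho .
\end{align*}
Here $Y_1=A_2b-B_2a$ and $Y_2=B_2b-16A_2aL$. There are 11 equations in 12 unknowns, and a solution is
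\begin{align*}
X={}&24Y_1(L+1)+Y_2(L+11)\\
&+\bigl(B_1b+14A_1b-8B_1a-16A_1a(L+3)\bigr)H-2aH^2\\
&+\tfrac12\rho\bigl(A_2(L+3)+B_2+A_1H\bigr)+8\alpha\bigl(a(L+3)-b\bigr).
\end{align*}
The identity $\Phi(X)=0$ can be checked by hand from (\ref{rules}) and the six formulas above. With $H,L$ regarded as parameters, the coefficient of $\partial_R\partial_\theta$ in $X$ is
\[
\sin4\theta\,\bigl(16e^{-4R}(L+11)+8e^{-2R}H\bigr).
\]
Up to a factor $-4$ this agrees with the coefficient listed for the 4th order symmetry in Example 1 of \cite{KKM}.

\section{Discussion}

The proof uses each hypothesis once. Condition (\ref{cond}) ensures that the potential contributes only terms of lower degree in (\ref{powers}), and the rationality of $k$ produces the cancellation in (\ref{top}). The values of the lower terms are needed to compute a particular symmetry, but they play no part in showing that one exists. This is where the saving over the earlier proofs lies. In \cite{KKM} the lower coefficients must be followed across the lattice to see that the expansion stops, whereas our space $M$ has finite rank from the start. In the ladder constructions the exact shift operators must be found first, and their product must then be converted into a differential operator, whereas every element of $M$ is one already.

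The ladder operators do give further information, namely product formulas for the symmetries and the structure equations of the symmetry algebra \cite{Rec}. Also, like the construction in \cite{KKM}, ours need not lead to a symmetry of least order. In the example of Section 4 it yields the square of a 1st order symmetry. For the question of the least order in the TTW system, which is not part of the theorem proved here, see \cite{Rec,LT}.

\end{document}
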